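\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{recollection}[thm]{Recollection}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SH}{\mathrm{SH}}
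\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Shv}{\mathrm{Shv}_{\Sigma}}
\newcommand{\Pure}{\mathrm{Pure}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\RU}{\mathrm{RU}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\Hmot}{H^{\mathrm{mot}}}
\newcommand{\Htop}{H^{\mathrm{top}}}
\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\coMod}{coMod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\title{Euler Classes and the Synthetic Reconstruction of\\ Equivariant Motivic Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
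\maketitle

\begin{abstract}
We give a short proof of the theorem of Allen and Piessevaux that, for a finite abelian group $A$, cellular $A$-equivariant motivic spectra over $\C$ agree with synthetic $A$-spectra after completion at any prime. We also reprove their description of the generic and special fibres of the synthetic category. The motivic input is a single induction on subgroups, based on the observation that the quotient stack of a punctured character is the product of $\Gm$ with a classifying stack. No global group laws, regularity of Euler classes, or convergence of equivariant spectral sequences are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Over the complex numbers, the part of stable motivic homotopy theory that is built from spheres can be recovered from topology once one completes at a prime. Write $\SH(\C)^\cell$ for the localising subcategory generated by the motivic spheres and $\Syn$ for the category of even $\MU$-synthetic spectra.

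\begin{theorem*}[{\cite[Theorem 6.12]{GIKR} for $p=2$, \cite[Theorem 1.4]{Pst} in general}]
For each prime $p$, the categories of $p$-complete objects in $\SH(\C)^\cell$ and in $\Syn$ are equivalent.
\end{theorem*}

The category $\Syn$ carries a parameter $\tau$. Inverting $\tau$ gives back spectra, while modules over its cofibre form a derived category of $\MU_*\MU$-comodules, the home of the $E_2$-page of the Adams--Novikov spectral sequence.

Allen and Piessevaux \cite{AP} have extended this picture to a finite abelian group $A$, and our aim is to give a much shorter proof of their result. Call an object of $\SH^A(\C)$ \emph{perfect pure} if it can be built by extensions and retracts from the objects $\Th(V)\otimes A/K_+$, with $V$ a virtual complex representation and $K$ a subgroup. These objects form a category $\Pure_\C(A)$, which generates the localising subcategory $\SH^A(\C)^\cell$. The same recipe applied to the $A$-spectra $S^V\otimes A/K_+$ gives $\Pure(A)\subset\Sp^A$. A \emph{synthetic $A$-spectrum} is an additive presheaf of spectra on $\Pure(A)$ that turns cofibre sequences into fibre sequences. Their category $\Syn^A$ again carries a parameter $\tau$.

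\begin{introthm}[\ref{thm:reconstruction}, \ref{thm:generic}, \ref{thm:special}; first proved in {\cite{AP}}]\label{intro:main}
Let $A$ be a finite abelian group.
\begin{enumerate}
\item Betti realisation of perfect pure objects extends to a symmetric monoidal left adjoint
\[L\colon\SH^A(\C)^\cell\to\Syn^A,\]
which induces an equivalence on $p$-complete objects for every prime $p$.
\item The spectral Yoneda functor identifies $\Sp^A$ with the $\tau$-invertible objects of $\Syn^A$.
\item The cofibre $\one/\tau$ is a commutative algebra, and there is a symmetric monoidal equivalence
\[\Mod(\Syn^A;\one/\tau)\simeq\Ind\cD^b_\Pure\big(\coMod(\underline\pi^A_\star\MU^{\otimes2})\big).\]
\end{enumerate}
\end{introthm}

Here $\cD^b_\Pure$ is the thick subcategory of the derived category generated by the $\MU_A$-homology of perfect pure objects. The last two parts say that $\Syn^A$ categorifies the equivariant Adams--Novikov spectral sequence, through the span
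\[\Ind\cD^b_\Pure\big(\coMod(\underline\pi^A_\star\MU^{\otimes2})\big)\xleftarrow{\ \tau=0\ }\Syn^A\xrightarrow{\ \tau^{-1}\ }\Sp^A.\]
We now describe the two arguments that make up the proof.

\subsection{The top cell of a punctured character}

Let $\alpha$ be a nontrivial character of $A$ with kernel $K$. In topology, the unit circle of $\alpha$ is the orbit $A/K$ with one cell $A/K\times e^1$ attached. The cofibre of the Euler class $a_\alpha$ is therefore controlled by the smaller group $K$. Motivically the circle is replaced by $S(\alpha)=\alpha\setminus0$, and the cofibre of $A/K_+\to S(\alpha)_+$ is not induced from $K$. However, there is an isomorphism of stacks
\[[S(\alpha)/A]\cong\Gm\times\mathrm BK.\]
It shows that maps from this cofibre into Thom spectra are computed \emph{as if} the cofibre were $A/K_+\otimes S^{1,1}$ (Lemma \ref{lem:topcell}). This is enough to compare a homotopy group with its localisation at the Euler classes, which is nonequivariant. The outcome is one induction principle, Proposition \ref{prop:induction}. Applying it three times gives all the motivic input we need.

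\begin{introthm}[\ref{thm:vanishing}]\label{intro:vanishing}
For $X\in\SH^A(\C)$ let $D(X)$ be the fibre of the realisation map $\map(\one,X)\to\map(\one,\Be X)$. Let $\MGL$ be inflated from the trivial group, and let $M(\rho)$ be the Grassmannian lift of tom Dieck's spectrum $\MU_A$ from Construction \ref{cons:M}. For every perfect pure $P$:
\begin{enumerate}
\item $\pi_n(D(P)/p)=0$ for all $n\geq0$ and all primes $p$;
\item $\pi_{-1}D(\MGL\otimes P)=0$;
\item the spectrum $\map(\one,\MGL\otimes M(\rho)\otimes P)$ is connective.
\end{enumerate}
\end{introthm}

In the third part, the induction handles degrees below $-1$ without any information about zero divisors. Degree $-1$ is where one would expect to need regularity of Euler classes. We instead read it off from the second part and the classical evenness of $\MU_A$.

\subsection{Dimension shifting}

The passage from Theorem \ref{intro:vanishing} to categories is formal. Suppose that the fibre of some comparison map is bounded above, uniformly over all perfect pure objects, and that it vanishes after tensoring with a suitable cobordism spectrum. Then the bound can be lowered by one, so the fibre is zero (Lemma \ref{lem:shift}). We use this to describe $\SH^A(\C)^\cell$ as a category of sheaves, to compare it with $\Syn^A$, and to identify the special fibre. Since only upper bounds occur, no question of convergence arises.

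\subsection{Relation to earlier work}

The statement of Theorem \ref{intro:main} and the definitions in it are due to Allen and Piessevaux. So is the overall plan, which follows Pstr\k{a}gowski \cite{Pst} and Haine--Pstr\k{a}gowski \cite{HP}: first present the cellular category by sheaves on pure objects, using a vanishing theorem for cobordism, and then compare modulo $p$. Parts (1) and (3) of Theorem \ref{intro:vanishing} are variants of results in \cite{AP}.

The difference lies in how the plan is carried out. In \cite{AP} the coefficients of algebraic cobordism are determined for all diagonalisable groups. This uses absolute motivic spectra, Hausmann's theory of global group laws \cite{Hau}, and a regularity theorem proved with incomplete universes. The comparison modulo $p$ then uses the motivic Adams isomorphism and the convergence of an equivariant motivic Adams--Novikov spectral sequence. Finally, the two sites are compared through the heart of the Chow t-structure, a common envelope and a covering lifting property. We use none of these, and we use no result of \cite{AP}. Beyond foundations, our inputs are the three statements in \S\ref{ssec:inputs}, all of which are also used there. We do not recover the further results of \cite{AP} on tori or on the filtered model.

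Several of our tools are old. Studying equivariant bordism by inverting Euler classes goes back to tom Dieck \cite{tD}. The cell structure on Grassmannians follows Wendt \cite{Wen}, and equivariant versions appear in \cite{AP,HV}. Lemma \ref{lem:shift} is the usual dimension shifting of homological algebra, and the treatment of the generic fibre follows \cite{Pst}. What is new here is the induction of \S\ref{sec:induction} and the resulting route to the theorem.

\subsection*{Overview}

Section \ref{sec:recollections} fixes the objects we work with and states the results we quote. Section \ref{sec:induction} proves Theorem \ref{intro:vanishing}, and \S\ref{sec:reconstruction} deduces the first part of Theorem \ref{intro:main}. Section \ref{sec:fibres} is purely topological and proves the other two parts. Appendix \ref{app:Betti} recalls the construction of Betti realisation.

\subsection*{Conventions}
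\begin{itemize}
\item Categories are $\infty$-categories, $\map$ is the mapping spectrum, $\one$ is a tensor unit and $Q^\vee$ is the dual of $Q$. Equivariant spectra are genuine.
\item A spectrum is \emph{$n$-coconnective} if its homotopy vanishes in degrees above $n$. A presheaf is $n$-coconnective if all its values are.
\item All groups are finite abelian, all representations are complex, and all schemes are smooth and quasi-projective over $\C$. The trivial group is $e$ and the trivial character is $\epsilon$, so that $\Th(w\epsilon)=S^{2w,w}$.
\item Restriction to a subgroup and inflation from $e$ are omitted from the notation.
\end{itemize}

\section{Equivariant motivic homotopy theory}\label{sec:recollections}

In this section we collect the background material and construct the Thom spectra that will play the role of equivariant algebraic cobordism.

\subsection{Recollections}

For a $G$-scheme $S$, let $\SH^G(S)$ be the stable presentably symmetric monoidal category of \cite{Hoy}. Its unit is compact and Thom spectra of equivariant vector bundles are invertible in it. There are symmetric monoidal left adjoints given by pullback in $S$ and by restriction $\phi^*$ along any homomorphism $\phi$. The category and these functors depend only on the quotient stack $[S/G]$; see \cite[\S4, \S A.3]{KR}, and \cite[\S2.1]{GH} for the underlying equivalence of sites. For a $G$-scheme $f\colon U\to\Spec\C$ we have $U_+\otimes X\simeq f_\sharp f^*X$ and $\underline{\hom}(U_+,X)\simeq f_*f^*X$. The orbits $G/K_+$ are self-dual.

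Betti realisation is a symmetric monoidal left adjoint $\Be\colon\SH^G(\C)\to\Sp^G$. It sends $U_+$ to $U(\C)_+$ and $\Th(V)$ to $S^V$, and it commutes with every $\phi^*$ (Appendix \ref{app:Betti}).

The zero section of a representation $V$ gives the Euler class $a_V\colon\one\to\Th(V)$. For a character $\alpha$ put $S(\alpha)=\alpha\setminus0$. The cofibre sequence
\begin{equation}\label{eq:euler}
S(\alpha)_+\to\one\xrightarrow{a_\alpha}\Th(\alpha)
\end{equation}
shows that $S(\alpha)_+$ is dualisable. Let $\bar\rho$ be the sum of the nontrivial characters of $G$, and let $\Et=\varinjlim_k\Th(k\bar\rho)$ be the colimit along $a_{\bar\rho}$. We use the basic property of geometric fixed points.

\begin{thm}[{\cite[\S4.3]{GH}, \cite[\S II.9]{LMS}}]\label{thm:gfp}
For $Z\in\SH(\C)$, inflation followed by $\one\to\Et$ gives an equivalence
\[\map_{\SH(\C)}(\one,Z)\to\map_{\SH^G(\C)}(\one,\Et\otimes Z).\]
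The same holds for $Z\in\Sp$, with $\Sp^G$ and $\Be\Et$ in place of $\SH^G(\C)$ and $\Et$.
\end{thm}

\begin{lemma}\label{lem:Etilde}
We have $\Et\otimes G/K_+=0$ for every proper subgroup $K$, and $\Et\otimes\Th(V)\simeq\Et\otimes\Th(V^G)$ for every virtual representation $V$.
\end{lemma}
\begin{proof}
Let $U$ be $G/K$, or $S(\alpha)$ with $\alpha$ nontrivial. Over $U$ the bundle $\bar\rho$ has a nowhere vanishing equivariant section, which is $\mathbb A^1$-homotopic to the zero section. Thus $U_+\otimes a_{\bar\rho}$ is null and $U_+\otimes\Et=0$. By \eqref{eq:euler}, the map $\Et\otimes a_\alpha$ is then an equivalence for all nontrivial $\alpha$.
\end{proof}

\subsection{Perfect pure objects}

\begin{defn}[\cite{AP}]
Let $\Pure_\C(G)\subset\SH^G(\C)$ be the smallest full subcategory that contains $0$ and the objects $\Th(V)\otimes G/K_+$, for virtual representations $V$ and subgroups $K$, and is closed under extensions and retracts. Define $\Pure(G)\subset\Sp^G$ in the same way from the objects $S^V\otimes G/K_+$. The objects of these categories are called \emph{perfect pure}.
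\end{defn}

Perfect pure objects are compact and dualisable. They are preserved by tensor products, duals, restriction, inflation and Betti realisation, as one checks on the generators.

\begin{defn}
An object is \emph{ind-pure} if it is a filtered colimit of perfect pure objects. It is \emph{faithfully pure} if it is the colimit of a sequence $\one=E_0\to E_1\to\cdots$ in which every $E_k$ and every cofibre $E_k/E_0$ is perfect pure.
\end{defn}

Both classes are preserved by Betti realisation and by tensor products. For the latter, note that $(E_k\otimes E'_k)/\one$ is an extension of $E_k\otimes(E'_k/\one)$ by $E_k/\one$.

\begin{remark}\label{rem:devissage}
Let $T$ be a colimit-preserving functor to spectra and let $n$ be an integer. If $\pi_nT$ vanishes on the generators of the perfect pure objects, then it vanishes on all ind-pure objects. We will use this constantly.
\end{remark}

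\subsection{Thom spectra over Grassmannians}

\begin{construction}\label{cons:M}
Let $W$ be an equivariant vector bundle of rank $d$ on a $G$-scheme $S$, and let $\gamma$ be the tautological subbundle on $\Gr_d(W\oplus W)$. Put
\[M_1(W)=\Th(-W)\otimes\Th_{\Gr_d(W\oplus W)}(\gamma)\in\SH^G(S),\qquad M_k(W)=M_1(W^{\oplus k}).\]
Adding the subspace $W\oplus0$ defines a map from the $k$-th Grassmannian to the next, along which $\gamma$ pulls back to $\gamma\oplus W$. We obtain a sequence $\one=M_0(W)\to M_1(W)\to\cdots$ and write $M(W)$ for its colimit. The object $M(W)$ depends only on the isomorphism class of $W$, and its formation commutes with pullback in $S$ and with every $\phi^*$.
\end{construction}

We have $M(0)=\one$ and $M(\epsilon)=\MGL$. If $\rho$ is the regular representation of $A$, then $\Be M(\rho)=\MU_A$. Indeed, tom Dieck's spectrum \cite{tD} is the colimit over $k$ and $l$ of the objects $S^{-k\rho}\otimes\Th_{\Gr_{k|A|}(k\rho\oplus l\rho)}(\gamma)$, and the diagonal $k=l$ is cofinal. We will not need a ring structure or an orientation on $M(W)$.

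\begin{lemma}\label{lem:cells}
For every representation $W$ of $G$, the object $M(W)\in\SH^G(\C)$ is faithfully pure.
\end{lemma}
\begin{proof}
Replacing $W$ by its multiples, it is enough to show that the map $\one\to M_1(W)$ given by the point $W\oplus0$ has perfect pure cofibre. Choose a basis of eigenvectors of $W\oplus W$ whose last $d$ members span $W\oplus0$. For a set $I$ of $d$ basis vectors with span $W_I$, the standard chart $U_I=\Hom(W_I,W_{I^c})$ of the Grassmannian is a representation. Over it, $\gamma$ is the constant bundle $W_I$. The Schubert cell $C_I$ is a subrepresentation of $U_I$, and the open cell is the chart centred at $W\oplus0$.

List the cells by decreasing dimension, and let $O_j$ be the union of the first $j$. This is an invariant open subscheme, in which the $j$-th cell $C_I$ is closed with complement $O_{j-1}$. Zariski excision and homotopy invariance give
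\[
\frac{\Th_{O_j}(\gamma)}{\Th_{O_{j-1}}(\gamma)}
\simeq\frac{\gamma|_{O_j}}{\gamma|_{O_j}\setminus C_I}
\simeq\frac{U_I\times W_I}{(U_I\times W_I)\setminus C_I}
\simeq\Th(U_I/C_I\oplus W_I).
\]
For $j=1$ this is the copy of $\Th(W)$ over the point $W\oplus0$. Hence $M_1(W)/\one$ is an iterated extension of Thom spectra of virtual representations.
\end{proof}

\subsection{Known results}\label{ssec:inputs}

The following statements are the only computations we quote. The first two are nonequivariant, and the third is topological.

\begin{thm}[{Gheorghe--Isaksen \cite{GI}, Pstr\k{a}gowski \cite[Theorem 7.30, Remark 7.31]{Pst}}]\label{thm:GI}
For every prime $p$, the realisation map $\pi_{t,w}(\one/p)\to\pi_t(\mathbb S/p)$ is an isomorphism when $t\geq2w$.
\end{thm}

\begin{thm}\label{thm:MGL}
The group $\pi_{t,w}\MGL$ vanishes for $t<2w$, and the realisation map $\pi_{2w,w}\MGL\to\pi_{2w}\MU$ is surjective.
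\end{thm}

For the vanishing see \cite[Theorem B.1]{BKWX}. Surjectivity follows from Quillen's theorem \cite{Qui}, since the formal group law of $\MGL$ realises to that of $\MU$.

\begin{thm}[{\cite[Theorem 5.3]{Com}}]\label{thm:even}
For an abelian group $K$, the ring $\pi^K_*\MU_K$ is concentrated in even degrees.
\end{thm}

\begin{cor}\label{cor:even}
Let $G$ be a subgroup of $A$ and let $X\in\Sp^G$ be ind-pure. Then $\pi^G_*(\MU_A\otimes X)$ is concentrated in even degrees.
\end{cor}
\begin{proof}
For $X=S^V\otimes G/K_+$, the Thom isomorphism identifies these groups with an even shift of $\pi_*^K\MU_K$. Now apply Remark \ref{rem:devissage}.
\end{proof}

\section{Induction on subgroups}\label{sec:induction}

For $X\in\SH^G(\C)$ put
\[\Hmot_G(X)=\map(\one,X),\qquad\Htop_G(X)=\map(\one,\Be X),\qquad D_G(X)=\fib\big(\Hmot_G(X)\to\Htop_G(X)\big).\]
These functors preserve colimits. This section is devoted to the following result.

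\begin{thm}\label{thm:vanishing}
Let $\rho$ be the regular representation of $A$, let $G$ be a subgroup of $A$, and let $P\in\SH^G(\C)$ be ind-pure.
\begin{enumerate}
\item For every prime $p$, the spectrum $D_G(P)/p$ is $(-1)$-coconnective.
\item The group $\pi_{-1}D_G(\MGL\otimes P)$ vanishes.
\item The spectrum $\Hmot_G(\MGL\otimes M(\rho)\otimes P)$ is connective.
\end{enumerate}
\end{thm}

\subsection{Change of groups}

Let $H$ denote any one of $\Hmot$, $\Htop$, $D$ and $D/p$. For dualisable $Q$ we write $H_G(Q;X)=H_G(Q^\vee\otimes X)$. Since $\Be$ commutes with restriction, a homomorphism $\phi\colon G'\to G$ induces a natural map $H_G(X)\to H_{G'}(\phi^*X)$. A map built from these is an equivalence for all four choices of $H$ as soon as it is one for the first two. For instance, Theorem \ref{thm:gfp} gives
\begin{equation}\label{eq:gfp}
H_e(Z)\simeq H_G(\Et\otimes Z)\qquad\text{for }Z\in\SH(\C).
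\end{equation}

\begin{lemma}\label{lem:morita}
Let $\phi\colon G'\to G$ be a homomorphism and let $U'\to U$ be a $\phi$-equivariant map of schemes inducing an isomorphism $[U'/G']\cong[U/G]$. Assume that $U'_+$ and $U_+$ are dualisable. Then for all $X\in\SH^G(\C)$ the natural map
\[H_G(U_+;X)\to H_{G'}(U'_+;\phi^*X)\]
is an equivalence. In particular, $H_G(G/K_+;X)\simeq H_K(X)$.
\end{lemma}
\begin{proof}
For $\Hmot$, both sides are the spectrum of maps from the unit to the pullback of $X$ over the common quotient stack. For $\Htop$, note that $\ker\phi$ acts freely on $U'(\C)$ and that $U(\C)=G\times_{G'}U'(\C)$. Induction over equivariant cells reduces us to an orbit $G'/K$ with $K\cap\ker\phi=e$. In that case both sides are the $\phi(K)$-fixed points of $\Be X$.
\end{proof}

\subsection{The top cell}

Let $\alpha$ be a nontrivial character of $G$ with kernel $K$. The orbit of $1\in S(\alpha)$ is $G/K$, and we put
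\[\overline S(\alpha)=\cof\big(G/K_+\to S(\alpha)_+\big).\]

\begin{lemma}\label{lem:topcell}
Let $X=Z\otimes M(W)\otimes\Th(V)$, where $Z\in\SH(\C)$, $W$ is a representation of $G$ and $V$ is a virtual representation. Then
\[H_G(\overline S(\alpha);X)\simeq H_K(S^{1,1};X)\simeq\Sigma H_K(\Th(-\epsilon)\otimes X).\]
\end{lemma}
\begin{proof}
The second equivalence holds because $\Sigma S^{1,1}=\Th(\epsilon)$. For the first, let $m$ be the order of $\alpha$ and choose $g\in G$ with $\alpha(g)=\exp(2\pi i/m)$. Let $C$ be the subgroup generated by $g$. Its order $N$ is a multiple of $m$. Define a character $\lambda$ of $C$ by $\lambda(g)=\exp(2\pi i/N)$, so that $\alpha|_C=\lambda^{N/m}$. Let $G'=C\times K$ act on $U=\Gm$ through $\lambda$, let $O=\mu_N\subset U$ be the orbit of $1$, and put $\overline U=\cof(O_+\to U_+)$. The homomorphisms
\[u\colon G'\to G,\quad u(c,k)=ck,\qquad\qquad v\colon G'\to K,\quad v(c,k)=k\]
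are surjective. Their kernels act freely on $U$, as multiplication by $\mu_{N/m}$ and by $\mu_N$ respectively. The corresponding quotient maps are
\[(U,O)\to(S(\alpha),G/K),\quad z\mapsto z^{N/m},\qquad\qquad(U,O)\to(\Gm,\{1\}),\quad z\mapsto z^N,\]
where $K$ acts trivially on $\Gm$. Applying Lemma \ref{lem:morita} to both $U$ and $O$, we find
\[H_G(\overline S(\alpha);X)\simeq H_{G'}(\overline U;u^*X),\qquad H_K(S^{1,1};X)\simeq H_{G'}(\overline U;v^*X).\]

It remains to compare the right hand sides. If $\chi$ is a character of $G$ and $\chi|_C=\lambda^j$, then $u^*\chi=\lambda^j\otimes v^*\chi$. Multiplication by $z^j$ is therefore an isomorphism $v^*\chi\cong u^*\chi$ of equivariant line bundles over $U$. It follows that the two pullbacks of any representation of $G$ are isomorphic over $U$. Writing $f\colon U\to\Spec\C$ for the structure map, Construction \ref{cons:M} now gives $f^*u^*X\simeq f^*v^*X$ in $\SH^{G'}(U)$. If $i\colon O\to U$ is the inclusion, then
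\[\overline U^\vee\otimes-\simeq\fib(f_*\to f_*i_*i^*)\circ f^*.\]
Hence $\overline U^\vee\otimes u^*X\simeq\overline U^\vee\otimes v^*X$ in $\SH^{G'}(\C)$, and we apply $H_{G'}$.
\end{proof}

\subsection{Euler classes}

\begin{propn}\label{prop:induction}
Let $X=Z\otimes M(W)$, where $Z\in\SH(\C)$ and $W$ is a representation of $G$, and let $n\in\Z$. Consider the following conditions.
\begin{enumerate}
\item[(a)] $\pi_nH_e(Z\otimes S^{2w,w})=0$ for all $w\in\Z$.
\item[(b)] $\pi_nH_K(X\otimes P)=0$ for all proper subgroups $K$ and all $P\in\Pure_\C(K)$.
\item[(c)] $\pi_{n+1}H_K(X\otimes P)=0$ for all proper subgroups $K$ and all $P\in\Pure_\C(K)$.
\end{enumerate}
If \textup{(a)} and \textup{(b)} hold, then $\pi_nH_G(X\otimes P)$ is a torsion group for all $P\in\Pure_\C(G)$. If \textup{(c)} holds too, then this group is zero.
\end{propn}
\begin{proof}
Both conclusions are stable under extensions and retracts in $P$. They hold for $P=\Th(V)\otimes G/K_+$ with $K$ proper, by (b) and Lemma \ref{lem:morita}. So we need only consider the objects $X_V=X\otimes\Th(V)$.

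By (a), Lemma \ref{lem:Etilde} and \eqref{eq:gfp}, the functor $\pi_nH_G(\Et\otimes Z\otimes-)$ vanishes on the generators of $\Pure_\C(G)$. It therefore vanishes on the ind-pure object $M(W)\otimes\Th(V)$. This says that
\[\varinjlim_k\pi_nH_G(X_{V+k\bar\rho})=0,\]
so each element of $\pi_nH_G(X_V)$ is killed by a finite product of Euler classes of nontrivial characters. It now suffices to show, for every $V$ and every nontrivial $\alpha$, that the kernel of
\[a_\alpha\colon\pi_nH_G(X_V)\to\pi_nH_G(X_{V+\alpha})\]
is torsion, and that it is zero if (c) holds.

Let $K=\ker\alpha$ and $J=\pi_{n+1}H_G(S(\alpha)_+;X_{V+\alpha})$. By the dual of \eqref{eq:euler}, the kernel of $a_\alpha$ is the image of the boundary map
\[\partial\colon J\to\pi_nH_G(X_V).\]
Lemma \ref{lem:topcell} and (b) give
\[\pi_{n+1}H_G(\overline S(\alpha);X_{V+\alpha})\cong\pi_nH_K(X_{V+\alpha-\epsilon})=0.\]
Restriction to the orbit is therefore an injection
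\begin{equation}\label{eq:inject}
J\hookrightarrow\pi_{n+1}H_G(G/K_+;X_{V+\alpha})\cong\pi_{n+1}H_K(X_{V+\alpha}).
\end{equation}
If (c) holds, then $J=0$ and we are done.

In general, let $\theta\colon\one\to G/K_+^\vee\otimes G/K_+\to\one$ be the Euler characteristic of $G/K_+$. It acts on all the groups above, compatibly with the maps between them. As a $K$-set, $G/K$ consists of $[G:K]$ fixed points. So $\theta$ restricts to the integer $[G:K]$ over $K$, and by \eqref{eq:inject} it acts on $J$ as that integer. On the other hand, its action on $\pi_nH_G(X_V)$ factors through $\pi_nH_K(G/K_+\otimes X_V)$, which is zero by (b). Thus $[G:K]$ annihilates the image of $\partial$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
By Remark \ref{rem:devissage}, each statement for perfect pure $P$ implies the same statement for ind-pure $P$. We prove them in turn, each by induction on the order of $G$. For $G=e$, conditions (b) and (c) of Proposition \ref{prop:induction} are empty, so no separate base case is needed.

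(1) Apply Proposition \ref{prop:induction} with $H=D/p$, $Z=\one$, $W=0$ and any $n\geq0$. Condition (a) follows from Theorem \ref{thm:GI}, while (b) and (c) hold by induction.

(2) Apply it with $H=D$, $Z=\MGL$, $W=0$ and $n=-1$. Condition (a) follows from Theorem \ref{thm:MGL}, and (b) holds by induction. Hence $\pi_{-1}D_G(\MGL\otimes P)$ is torsion. But $\MGL\otimes P$ is ind-pure, so (1) gives $\pi_0(D_G(\MGL\otimes P)/p)=0$. Every prime $p$ therefore acts injectively on this torsion group, and it must vanish.

(3) Put $X=\MGL\otimes M(\rho)$, and consider the exact sequence
\[\pi_{-1}D_G(X\otimes P)\to\pi_{-1}\Hmot_G(X\otimes P)\to\pi_{-1}^G(\MU_A\otimes\MU\otimes\Be P).\]
The first term vanishes by (2), as $M(\rho)\otimes P$ is ind-pure. The last vanishes by Corollary \ref{cor:even}, as $\MU\otimes\Be P$ is ind-pure. This settles degree $-1$. For $n\leq-2$, apply Proposition \ref{prop:induction} with $H=\Hmot$, $Z=\MGL$ and $W=\rho|_G$. Condition (a) is Theorem \ref{thm:MGL}. Conditions (b) and (c) hold by induction, because $n$ and $n+1$ are both negative.
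\end{proof}

\section{Synthetic reconstruction}\label{sec:reconstruction}

We now turn Theorem \ref{thm:vanishing} into an equivalence of categories. After two general lemmas, we present the cellular category by sheaves and compare it with $\Syn^A$.

\subsection{Additive sheaves}

Let $(\cC,\cP)$ be either $(\SH^A(\C)^\cell,\Pure_\C(A))$ or $(\Sp^A,\Pure(A))$. Let $\Shv(\cP)$ be the category of additive presheaves of spectra on $\cP$ that send cofibre sequences with all three terms in $\cP$ to fibre sequences. Thus $\Syn^A=\Shv(\Pure(A))$. Limits and colimits in $\Shv(\cP)$ are computed objectwise.

\begin{recollection}[{\cite[\S2]{Pst}, \cite{NW}}]\label{rec:sheaves}
We use the following general facts about additive sites.
\begin{enumerate}
\item The objects of $\Shv(\cP)$ are the additive sheaves for the topology whose covers are the maps with fibre in $\cP$. Sheafification preserves additivity and $n$-coconnectivity.
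\item For $X\in\cC$, put $Y(X)=\map(-,X)$ and let $\nu X$ be the sheafification of the objectwise connective cover $\tau_{\geq0}Y(X)$. For $P\in\cP$, the sheaf $\nu P$ corepresents evaluation at $P$.
\item The category $\Shv(\cP)$ is presentably symmetric monoidal. The functor $\nu\colon\cP\to\Shv(\cP)$ is symmetric monoidal and preserves cofibre sequences. It is the universal such functor to a stable presentably symmetric monoidal category.
\end{enumerate}
\end{recollection}

In particular, the $\nu P$ are compact dualisable generators. The inclusion of $\cP$ extends to a symmetric monoidal left adjoint $\re\colon\Shv(\cP)\to\cC$, whose right adjoint is $Y$. The functor $\nu$ preserves filtered colimits, since the objects of $\cP$ are compact. Hence for ind-pure $X$ we have $\re\nu X\simeq X$ and $\nu X\otimes\nu P\simeq\nu(X\otimes P)$, and the natural map $\nu X\to Y(X)$ is the unit of the adjunction.

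\begin{lemma}\label{lem:nu}
Let $X\in\cC$.
\begin{enumerate}
\item The fibre of $\nu X\to Y(X)$ is $(-2)$-coconnective.
\item If $\pi_{-1}\map(Q,X)=0$ for all $Q\in\cP$, then $\nu X(Q)\simeq\tau_{\geq0}\map(Q,X)$ for all $Q\in\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fibre in (1) is the sheafification of $\Sigma^{-1}\tau_{\leq-1}Y(X)$. For (2), let $Q'\to Q\to Q''$ be a cofibre sequence in $\cP$. The hypothesis makes $\map(Q,X)\to\map(Q',X)$ surjective on $\pi_0$, so the fibre sequence of mapping spectra is preserved by $\tau_{\geq0}$. Thus $\tau_{\geq0}Y(X)$ is already a sheaf.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $E\in\cC$ be faithfully pure and let $T\colon\Shv(\cP)\to\Sp$ preserve colimits. Suppose that
\begin{enumerate}
\item[(a)] there is an integer $N$ such that $T(\nu P)$ is $N$-coconnective for all $P\in\cP$, and
\item[(b)] $T(\nu(E\otimes P))=0$ for all $P\in\cP$.
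\end{enumerate}
Then $T=0$.
\end{lemma}
\begin{proof}
The cofibre sequences $P\to E_k\otimes P\to(E_k/E_0)\otimes P$ lie in $\cP$, so $\nu$ preserves them. Passing to the colimit and using (b), we obtain
\[\Sigma T(\nu P)\simeq\varinjlim_kT\big(\nu((E_k/E_0)\otimes P)\big).\]
The right hand side is $N$-coconnective, so (a) holds with $N-1$ in place of $N$. Repeating the argument shows that $T$ vanishes on the generators $\nu P$.
\end{proof}

\subsection{The cellular category}

For the rest of this section put $E=\MGL\otimes M(\rho)$, which is faithfully pure by Lemma \ref{lem:cells}.

\begin{thm}\label{thm:sheaves}
The functor $\re\colon\Shv(\Pure_\C(A))\to\SH^A(\C)^\cell$ is an equivalence.
\end{thm}
\begin{proof}
Let $T(F)$ be the fibre of $\map(\one,F)\to\map(\one,\re F)$. We check the hypotheses of Lemma \ref{lem:shift}. Condition (a) is Lemma \ref{lem:nu}(1). For perfect pure $P$ and $Q$, the spectrum $\map(Q,E\otimes P)\simeq\Hmot_A(E\otimes P\otimes Q^\vee)$ is connective by Theorem \ref{thm:vanishing}(3). Lemma \ref{lem:nu}(2) then gives $\nu(E\otimes P)\simeq Y(E\otimes P)$, which implies (b).

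Hence $T=0$. By duality, $\re$ is an equivalence on mapping spectra between the $\nu P$. It takes these compact generators to compact generators, so it is an equivalence.
\end{proof}

\subsection{Comparison at a prime}

\begin{construction}
The functor $\nu\circ\Be\colon\Pure_\C(A)\to\Syn^A$ is symmetric monoidal and preserves cofibre sequences. By Recollection \ref{rec:sheaves}(3) and Theorem \ref{thm:sheaves}, it extends uniquely to a symmetric monoidal left adjoint
\[L\colon\SH^A(\C)^\cell\to\Syn^A.\]
The universal property gives $\re\circ L\simeq\Be$, and we have $LX\simeq\nu\Be X$ for ind-pure $X$.
\end{construction}

\begin{thm}\label{thm:reconstruction}
For every prime $p$, the functor $L$ induces an equivalence between the categories of $p$-complete objects.
\end{thm}
\begin{proof}
Let $T(X)$ be the fibre of $\map(\one,X)\to\map(\one,LX)$. We first show that $T/p=0$, by applying Lemma \ref{lem:shift} through the equivalence of Theorem \ref{thm:sheaves}. For ind-pure $X$ there is a fibre sequence
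\[T(X)\to D_A(X)\to\fib\big((\nu\Be X)(\one)\to\map(\one,\Be X)\big).\]
Modulo $p$, the middle term is $(-1)$-coconnective by Theorem \ref{thm:vanishing}(1), and so is the last term by Lemma \ref{lem:nu}(1). Thus $T(X)/p$ is $(-1)$-coconnective for all ind-pure $X$. This gives (a).

Now let $X=E\otimes P$ with $P$ perfect pure. By Corollary \ref{cor:even}, Lemma \ref{lem:nu}(2) applies to $\Be X$. So $T(X)$ is the fibre of
\[\Hmot_A(X)\to\tau_{\geq0}\Htop_A(X).\]
The source is connective by Theorem \ref{thm:vanishing}(3), and the map is surjective on $\pi_0$ by Theorem \ref{thm:vanishing}(2). Hence $T(X)/p$ is connective. As it is also $(-1)$-coconnective, it vanishes. This gives (b), so $T/p=0$.

The objects $\nu(S^V\otimes A/K_+)$ generate $\Syn^A$, because $\nu$ preserves cofibre sequences in $\Pure(A)$. So $L$ takes compact generators to compact generators, and its right adjoint $R$ is conservative and preserves colimits. For perfect pure $Q$, the fibre of $\map(Q,X)\to\map(Q,RLX)$ is $T(Q^\vee\otimes X)$. The unit $X\to RLX$ is therefore an equivalence modulo $p$. By a triangle identity and the conservativity of $R$, the same is true of the counit. Both functors are exact and so preserve mod $p$ equivalences. They thus induce inverse equivalences between the localisations at these maps, which are the categories of $p$-complete objects.
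\end{proof}

\section{The generic and special fibres}\label{sec:fibres}

In this section we work in $\Syn^A$ and identify the results of inverting and killing $\tau$. By Lemma \ref{lem:nu}(1), the map $\pi_2(\one(S^{-2}))\to\pi_2\map(S^{-2},S^0)$ is bijective. We let
\[\tau\colon\Sigma^2\nu S^{-2}\to\one\]
be the unique map for which $\re\tau$ is the identity. Up to a twist by $\nu S^{-2}$, it is the assembly map $\Sigma^2\nu S^0\to\nu S^2$ used in \cite{AP}. An object $F$ is \emph{$\tau$-invertible} if $\tau\otimes F$ is an equivalence.

\subsection{The generic fibre}

\begin{thm}\label{thm:generic}
The functor $Y\colon\Sp^A\to\Syn^A$ is fully faithful, and its essential image consists of the $\tau$-invertible objects.
\end{thm}
\begin{proof}
Since $\Pure(A)$ is a family of compact generators of $\Sp^A$, the functor $Y$ is conservative and preserves colimits. Its values are $\tau$-invertible because $\re\tau$ is an equivalence.

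For $F\in\Syn^A$, let $\tau^{-1}F$ be the colimit of the objects $\Sigma^{-2k}\nu S^{2k}\otimes F$ along $\tau$. We claim that the unit $\tau^{-1}F\to Y\re(\tau^{-1}F)$ is an equivalence. Both sides preserve colimits in $F$, so we may take $F=\nu P$. The map is then the colimit of the units of the objects $\Sigma^{-2k}\nu(\Sigma^{2k}P)$. Their fibres are $(-2k-2)$-coconnective by Lemma \ref{lem:nu}(1), which proves the claim.

The unit is thus an equivalence on every $\tau$-invertible object, and in particular on every $Y(X)$. Since $Y$ is conservative, a triangle identity shows that the counit is an equivalence.
\end{proof}

\subsection{Comodules}

We recall the algebraic category that appears in the special fibre. An $A$-spectrum $X$ has $\RU(A)$-graded homotopy Mackey functors, with $\underline\pi_V(X)(A/K)=[S^V\otimes A/K_+,X]$. Put
\[hX=\underline\pi_\star(\MU_A\otimes X).\]
This is a module over the graded Green functor $h\one$, and we write $\boxtimes$ for the tensor product of such modules; see \cite{LM} for this formalism. The modules $h(S^V\otimes A/K_+)$ are the standard compact projective generators.

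Every cofibre sequence in $\Pure(A)$ splits after tensoring with $\MU_A$, since its boundary map lies in a group that vanishes by Corollary \ref{cor:even}. So $h$ takes these sequences to short exact sequences. Moreover, for perfect pure $P$ the module $hP$ is projective and dualisable, and $hP\boxtimes hX\cong h(P\otimes X)$ for all $X$.

Write $\MU_A=\varinjlim_kM_k$ with $M_k=\Be M_k(\rho)$. Then $h\MU_A=\varinjlim_khM_k$ is flat and satisfies the same K\"unneth formula. As usual, it follows that $(h\one,h\MU_A)$ is a flat Hopf algebroid. We denote its abelian category of comodules by
\[\cA=\coMod(\underline\pi^A_\star\MU^{\otimes2}).\]
Each $hX$ is a comodule, and $h(\MU_A\otimes X)$ is the cofree comodule on $hX$. The groups $\Ext^s_\cA(h\one,-)$ are computed by the cobar complex, so they commute with filtered colimits. On cofree comodules we get
\begin{equation}\label{eq:cofree}
\Ext^s_\cA\big(h\one,h(\MU_A\otimes X)\big)\cong
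\begin{cases}\pi_0^A(\MU_A\otimes X)&s=0,\\0&s>0,\end{cases}
\end{equation}
where the isomorphism for $s=0$ is induced by $h$.

\begin{remark}
The flat comodules $hP$ generate $\cA$, by the argument of \cite[Proposition 1.4.4]{Hov}. Indeed, a module map $x\colon hP\to N$ to a comodule corresponds to a comodule map $hP\to h\MU_A\boxtimes N$. This factors through some $hM_k\boxtimes N$, and the image of the adjoint comodule map $h(P\otimes M_k^\vee)\to N$ contains the image of $x$. The derived category $\cD(\cA)$ therefore has a derived tensor product, which agrees with $\boxtimes$ on flat comodules.
\end{remark}

\begin{defn}[\cite{AP}]
Let $\cD^b_\Pure(\cA)\subset\cD(\cA)$ be the thick subcategory generated by the comodules $h(S^V\otimes A/K_+)$.
\end{defn}

This subcategory contains $hP$ for every perfect pure $P$, and it is closed under tensor products.

\subsection{The special fibre}

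\begin{thm}\label{thm:special}
The cofibre $\one/\tau$ is a commutative algebra in $\Syn^A$, and there is a symmetric monoidal equivalence
\[\Mod(\Syn^A;\one/\tau)\simeq\Ind\cD^b_\Pure(\cA).\]
\end{thm}
\begin{proof}
The functor $h\colon\Pure(A)\to\cD^b_\Pure(\cA)$ is symmetric monoidal and preserves cofibre sequences. It therefore extends to a symmetric monoidal left adjoint
\[h^*\colon\Syn^A\to\Ind\cD^b_\Pure(\cA).\]
This takes compact dualisable generators to compact generators. Its right adjoint $h_*$ is thus conservative, preserves colimits and satisfies the projection formula. By \cite[Proposition 5.29]{MNN}, these three properties give a symmetric monoidal equivalence between $\Ind\cD^b_\Pure(\cA)$ and modules over the commutative algebra $B=h_*\one$. It remains to identify $B$ with $\one/\tau$.

For perfect pure $P$, the projection formula gives $(B\otimes\nu P)(\one)\simeq\map_{\cD(\cA)}(h\one,hP)$. Passing to filtered colimits, we find for every ind-pure $X$ that
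\begin{equation}\label{eq:ext}
\pi_{-s}\big((B\otimes\nu X)(\one)\big)\cong\Ext^s_\cA(h\one,hX).
\end{equation}
In particular $B$ is $0$-coconnective. So the unit $\one\to B$ kills $\tau$ and extends to a map $\one/\tau\to B$. Let $F$ be the fibre of this map. We apply Lemma \ref{lem:shift} to the functor $T=\map(\one,F\otimes-)$ and the faithfully pure object $\MU_A$.

For ind-pure $X$, the map $\tau\otimes\nu X\colon\Sigma^2\nu(\Sigma^{-2}X)\to\nu X$ is a map over $Y(X)$. By Lemma \ref{lem:nu}(1), its cofibre $\nu X/\tau$ is $1$-coconnective. Together with \eqref{eq:ext}, this gives condition (a).

Now take $X=\MU_A\otimes P$. By Corollary \ref{cor:even} and Lemma \ref{lem:nu}(2), the value of $\tau\otimes\nu X$ at $\one$ is
\[\tau_{\geq2}\map(\one,X)\to\tau_{\geq0}\map(\one,X).\]
As $\pi_1^AX=0$, the spectrum $(\nu X/\tau)(\one)$ is the group $\pi_0^AX$ placed in degree zero. Its map to $(B\otimes\nu X)(\one)$ is induced by $h$ on $\pi_0$, and it is an equivalence by \eqref{eq:cofree} and \eqref{eq:ext}. This gives condition (b).

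Hence $T=0$. Since $F(P)\simeq T(\nu P^\vee)$ for all perfect pure $P$, we conclude that $F=0$.
\end{proof}

\begin{remark}
The proof shows that $\one/\tau$ is coconnective, while the fibre of $\one\to\one/\tau$ is $2$-connective in the t-structure on sheaves. So our algebra is the $0$-truncation of the unit, as in \cite{AP}. By \eqref{eq:ext}, its homotopy groups are the comodule Ext groups that form the $E_2$-page of the equivariant Adams--Novikov spectral sequence.
\end{remark}

\appendix
\section{Equivariant Betti realisation}\label{app:Betti}

For completeness we recall the functor $\Be$; compare \cite[Appendix A]{HVO} and \cite[Appendix A]{AP}.

Send a $G$-scheme $U$ to the genuine $G$-homotopy type of $U(\C)$, whose $K$-fixed points are $U^K(\C)$. This assignment preserves finite products and sends $\mathbb A^1$ to a point. Fixed loci are smooth, and their tangent spaces are the invariants of the ambient tangent spaces. Taking $K$-fixed points therefore turns an equivariant Nisnevich square into an ordinary one. The complex points of an ordinary Nisnevich square form a homotopy pushout \cite[\S5]{DI}.

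We thus obtain a symmetric monoidal left adjoint from pointed motivic $G$-spaces to $\Sp^G$. It sends $\Th(V)$ to the invertible object $S^V$. The category $\SH^G(\C)$ is obtained by inverting the objects $\Th(V)$ \cite[\S6.1]{Hoy}, so this functor extends uniquely to a symmetric monoidal left adjoint $\Be\colon\SH^G(\C)\to\Sp^G$. For any homomorphism $\phi$, the composites $\phi^*\Be$ and $\Be\phi^*$ agree as symmetric monoidal functors on schemes. The same universal properties then show that they agree on $\SH^G(\C)$.

\end{document}
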